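\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\B}{\{0,1\}}
\newcommand{\tO}{\widetilde{O}}
\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\R}{R}
\DeclareMathOperator{\C}{C}
\DeclareMathOperator{\Hit}{H}
\DeclareMathOperator{\bs}{bs}
\DeclareMathOperator{\ndeg}{ndeg}
\DeclareMathOperator{\rdeg}{rdeg}

\begin{document}
\title{Randomized query complexity can beat\\ certificate hitting sets and rational degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The standard way to derandomize a query algorithm for a total Boolean function $f$ is to repeatedly query a set of variables that meets every $0$-certificate or every $1$-certificate. If such a set of size $\tO(\R(f))$ always existed, then $\D(f)=\tO(\R(f)^2)$ would follow. We construct a function for which every such set has size $\Omega(\R(f)^{1.057})$. The same lower bound therefore holds for the size of every certificate, and for the degree of every nonzero multilinear polynomial, over any field, that vanishes on $f^{-1}(0)$ or on $f^{-1}(1)$.

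We also show that rational degree and exact degree have the same optimal separation exponent from $\R(f)$. This gives functions with $\rdeg(f)=\Omega(\R(f)^{1.326})$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

We use the usual notation of query complexity, as in \cite{BdW02}. For a total Boolean function $f$, we write $\D(f)$ and $\R(f)$ for its deterministic and bounded-error randomized query complexities, $\C(f)$ for its certificate complexity, $\bs(f)$ for its block sensitivity, and $\deg(f)$ for its real degree. All polynomials are reduced to multilinear form.

How much larger than $\R(f)$ can $\D(f)$ be? The gap can be quadratic \cite{ABB17,AIK26}. Nisan \cite{Nis91} showed that it is at most cubic, and Kothari \cite{Kot26} recently lowered the exponent to $2.943$. The upper bounds $\D(f)\le \bs(f)\C(f)$ \cite{BBC01} and $\D(f)\le\bs(f)\deg(f)$ \cite{Mid04}, which lead to these two exponents, come from one algorithm.

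Call a set $S$ of variables a \emph{hitting set} if it meets every $0$-certificate or it meets every $1$-certificate. For nonconstant $f$, let $\Hit(f)$ be the size of a smallest hitting set. A set meets every $0$-certificate exactly when, whatever the other variables are, some setting of the variables in $S$ makes $f$ equal to $1$. In the language of collective coin flipping \cite{BL85}, a hitting set is a coalition that can always obtain its preferred outcome.

The algorithm queries a smallest hitting set of the current restriction of $f$ and repeats until the restriction is constant. If the set meets every $b$-certificate, then it contains a sensitive block of every $b$-input consistent with the answers. The sets from different rounds are disjoint, so there are $O(\bs(f))=O(\R(f))$ rounds. Hence
\begin{equation}\label{eq:D}
\D(f)=O\Big(\R(f)\cdot\max_\rho \Hit(f|_\rho)\Big),
\end{equation}
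where $\rho$ ranges over restrictions that leave $f$ nonconstant.

There are two standard sources of hitting sets. First, the variables of any $1$-certificate meet every $0$-certificate. Second, let $p\ne0$ be a polynomial over any field that vanishes on $f^{-1}(0)$. A monomial of maximum degree in $p$ survives every setting of the other variables, so its variables also meet every $0$-certificate.

Each source can fail on its own to give a set of size $\tO(\R(f))$. The NAND tree has $\deg(f)=\Omega(\R(f)^{1.3267})$ \cite{SW86}. Ben-David and Kothari \cite{BK26} and Ambainis, Iraids, and Kokainis \cite{AIK26} found functions with $\C(f)$ essentially quadratic in $\R(f)$. However, the NAND tree has short certificates, and the function of \cite{BK26} has low degree and short $1$-certificates. This leaves open the possibility that $\Hit(f)=\tO(\R(f))$ always holds, which by \eqref{eq:D} would prove $\D(f)=\tO(\R(f)^2)$. Our main result rules this out.

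\begin{theorem}\label{thm:H}
For every $\ell\ge1$, there is a total Boolean function $f$ with $\R(f)=\tO(12^\ell)$ and $\Hit(f)\ge\frac15(8\sqrt3)^\ell$. In particular, $\Hit(f)=\Omega(\R(f)^{1.057})$.
\end{theorem}

For this function, \emph{every} certificate of every input is polynomially longer than $\R(f)$. Over every field, every nonzero polynomial that vanishes on $f^{-1}(0)$ or on $f^{-1}(1)$ has degree polynomially larger than $\R(f)$. (The least such degree is known as the algebraic immunity.) By the polynomial method \cite{BBC01}, even a quantum algorithm needs $\Hit(f)/2$ queries if it must never accept a $0$-input and must accept some $1$-input with positive probability.

Our second result concerns the algebraic version of certificate complexity. The nondeterministic degree $\ndeg(f)$ \cite{dW03} is the least degree of a real polynomial that is nonzero exactly on $f^{-1}(1)$. The rational degree is $\rdeg(f)=\max\{\ndeg(f),\ndeg(1-f)\}$; see \cite{KKWY26}. It is at most both $\C(f)$ and $\deg(f)$, and de Wolf observed that $\D(f)\le\bs(f)\ndeg(f)$ (see \cite{Mid04}). One might therefore hope to improve Kothari's exponent by using $\ndeg$ in place of $\deg$. We show that this replacement gains nothing.

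For a measure $M$, let $\alpha(M)$ be the infimum of all $\alpha$ such that $M(f)=O(\R(f)^\alpha)$ for all total $f$.

\begin{theorem}\label{thm:rdeg}
We have $\alpha(\rdeg)=\alpha(\deg)$, and the same holds with $\min\{\ndeg(f),\ndeg(1-f)\}$ in place of $\rdeg(f)$. In particular, there are total functions $f$ with $\R(f)\to\infty$ for which $\ndeg(f)$ and $\ndeg(1-f)$ are both $\Omega(\R(f)^{1.326})$.
\end{theorem}

The common exponent lies between $1.3267$ \cite{SW86} and $1.943$ \cite{Kot26}. Neither theorem settles whether $\D(f)=\tO(\R(f)^2)$. They show that such a bound cannot be proved by making every round of the hitting set algorithm cost $\tO(\R(f))$, however the sets are chosen.

\section{Function and separation}
\label{sec:H}

Imagine a federation governed by a hierarchy of committees. At the bottom are $3^\ell$ districts in which voters cast ballots. Every committee has three members, each of whom speaks for a district or for a committee one level below. Each district and each committee is either silent or backs one proposal at some volume.

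The three members of a committee sit at a round table. A member is heard only if they are loud and the member seated just before them is quiet. With three seats, at most one member can be heard. The committee backs that member's proposal, unless the proposal has dropped off the agenda at this level.

This rule has two useful features. First, any two members sit next to each other, so they can dictate the outcome whatever the third does. This doubles the size of a hitting set at every level. Second, once we know the volumes approximately, only two members matter, and we need one to be loud \emph{and} the other to be quiet. As in the NAND tree, checking these conditions in a random order often saves one of the checks. The cost then grows by a factor of only $\sqrt3$ per level.

\paragraph{Formal definition.}
Take the complete ternary tree of height $\ell$, with leaves at height $0$. For $0\le h\le\ell$, define the agenda and the maximum volume at height $h$ by
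\[
P_h=\{0,1,\dots,\ell+1-h\},\qquad L_h=2^{\ell-h+1}-1.
\]
Thus $P_\ell=\B$, $L_\ell=1$, and $L_{h-1}=2L_h+1$. The \emph{state} of a node at height $h$ consists of a volume in $\{0,\dots,L_h\}$ and, if the volume is positive, a proposal in $P_h$. A node of volume $0$ is \emph{silent}.

Each leaf has its own $m=\lceil(4\sqrt3)^\ell\rceil$ ballots. A ballot is a string of $k=\lceil\log(\ell+3)\rceil$ input bits. We assign one string to each proposal in $P_0$ and call the remaining strings blank; there is at least one blank string. States are computed as follows.
\begin{enumerate}
\item At a leaf, let $\varphi$ be the largest fraction of the $m$ ballots cast for a single proposal. Let $K=2^{\ell+1}$. The volume is $\lfloor 5K(\varphi-3/5)\rfloor$, clipped to the interval $[0,L_0]$. If this is positive, then $\varphi>3/5$, and the leaf backs the majority proposal.

\item At a node of height $h\ge1$, index the children by $\mathbb Z_3$ and let $v_i$ be the volume of child $i$. Call a child \emph{quiet} if its volume is at most $L_h$, and \emph{loud} otherwise. Call $i$ \emph{active} if child $i$ is quiet and child $i+1$ is loud. Any two indices in $\mathbb Z_3$ are consecutive, so at most one is active. If $i$ is active and the proposal of child $i+1$ is in $P_h$, then the node has volume
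\begin{equation}\label{eq:vol}
\min\{L_h-v_i,\ v_{i+1}-L_h-1\},
\end{equation}
and it backs that proposal if this volume is positive. In all other cases the node is silent.
\end{enumerate}
The function $f$ equals $1$ if the root backs proposal $1$, and equals $0$ otherwise. It is defined on every string of $3^\ell mk$ bits.

For example, the children of the root have volumes in $\{0,1,2,3\}$. The function is $1$ exactly when some child is silent and the next child backs proposal $1$ at volume $3$.

\medskip

Call two states \emph{close} if their volumes differ by at most $1$ and, when both volumes are positive, their proposals agree.

\begin{lemma}\label{lem:close}
Small errors do not grow: if two assignments of states to the leaves are close at every leaf, then the resulting states are close at every node.
\end{lemma}

\begin{proof}
We use induction on the height. Consider a node of height $h\ge1$. If it is silent in both assignments, there is nothing to prove. Otherwise let $s\ge1$ be the larger of its two volumes, attained in the first assignment, say, with active index $i$. By \eqref{eq:vol}, $v_i\le L_h-s$ and $v_{i+1}\ge L_h+1+s$. The volumes in the second assignment therefore satisfy
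\[
v'_i\le L_h-s+1\le L_h,\qquad v'_{i+1}\ge L_h+s>L_h.
\]
So $i$ is active in the second assignment too, and child $i+1$ backs the same proposal in both. By \eqref{eq:vol}, the second volume of the node is at least $s-1$. If it is positive, the node backs the same proposal as before.
\end{proof}

\begin{lemma}\label{lem:R}
Randomized algorithms need few queries: $\R(f)=\tO(12^\ell)$.
\end{lemma}

\begin{proof}
The algorithm has two stages. The first estimates the state of every node by sampling. The second uses the estimates to decide which leaves to read in full.

In the first stage, sample $O(K^2\ell)$ random ballots at each leaf. By Hoeffding's inequality and a union bound, with probability at least $9/10$ the sampled fraction of every proposal at every leaf is within $1/(10K)$ of the true fraction. Assume that this happens.

Apply the two rules above to the sampled fractions to get an estimated state for every node. At a leaf, the estimated and true values of $5K\varphi$ differ by at most $1/2$, so the volumes differ by at most $1$. If the true volume is positive, then the true proposal has sampled fraction greater than $3/5-1/(10K)>1/2$, so the estimate cannot back a different proposal. Thus the estimated and true states are close at every leaf, and by Lemma~\ref{lem:close} they are close at every node. This stage uses $O(3^\ell K^2\ell k)=\tO(12^\ell)$ queries.

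The second stage is a recursive test. Given a node at height $h$ and a threshold $t\in\{1,\dots,L_h\}$, it decides whether the true volume of the node is at least $t$. At a leaf, the test reads all $mk$ bits.

At an internal node, the test looks for an index $i$ that is active according to the estimates and for which the estimated proposal of child $i+1$ is in $P_h$. If there is no such index, it answers no. Otherwise it answers yes exactly when both of the following hold:
\[
\text{(A)}\quad v_{i+1}\ge L_h+1+t,\qquad\qquad \text{(B)}\quad v_i<L_h+1-t.
\]
Both thresholds lie in $\{1,\dots,L_{h-1}\}$, so each condition is checked by one recursive test. Condition (A) holds when its test answers yes, and condition (B) holds when its test answers no.

To see that the test is correct, first suppose that the true volume is at least $t$, with true active index $j$. Then $v_j\le L_h-1$ and $v_{j+1}\ge L_h+2$. By closeness, $j$ is also active according to the estimates, and the estimated proposal of child $j+1$ is correct. So the test selects $i=j$, and (A) and (B) hold by \eqref{eq:vol}. Conversely, suppose that the test selects $i$ and that (A) and (B) hold. Then $i$ is truly active. The true and estimated volumes of child $i+1$ are both positive, so its true proposal is the estimated one and lies in $P_h$. By \eqref{eq:vol}, the node backs this proposal at volume at least $t$.

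We check (A) first with probability $p=2-\sqrt3$, and otherwise we check (B) first. If the first condition checked fails, we skip the second. Let $c=\sqrt3-1$ and $T_h=2mk\cdot3^{h/2}$. We claim that a test at height $h$ has expected cost at most $T_h$ if its answer is yes, and at most $cT_h$ if its answer is no. This is true at the leaves, since $2c>1$. For $h\ge1$, induction gives the following bounds, in units of $T_{h-1}$.
\begin{center}
\begin{tabular}{llll}
(A) & (B) & Answer & Bound on expected cost\\
\hline
holds & holds & yes & $1+c=\sqrt3$\rule{0pt}{2.6ex}\\
fails & holds & no & $c+(1-p)c=c\sqrt3$\\
holds & fails & no & $p+1=c\sqrt3$\\
fails & fails & no & $pc+(1-p)<c\sqrt3$
\end{tabular}
\end{center}
Since $T_h=\sqrt3\,T_{h-1}$, the claim follows.

Finally, run the test at the root with $t=1$. If it answers no, output $0$. If it answers yes, output the estimated proposal of child $i+1$, which we have shown to be the proposal of the root. We abort this stage after $10T_\ell=\tO(12^\ell)$ queries. By Markov's inequality, the total error probability is at most $1/10+1/10$.
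\end{proof}

\begin{lemma}\label{lem:H}
No small set is a hitting set: $\Hit(f)\ge 2^\ell m/5$.
\end{lemma}

\begin{proof}
We prove the following by induction on $h$. Take a node at height $h$ and a set $S$ of fewer than $2^hm/5$ bits below it. Take a target state that is either silence, or some proposal in $P_h$ at full volume $L_h$. Then the bits outside $S$ can be set so that the node has the target state for every setting of $S$.

At a leaf, $S$ touches fewer than $m/5$ ballots. To force a proposal, write it on all untouched ballots. Then $\varphi>4/5$, so the volume is $L_0$. To force silence, leave all untouched ballots blank, so that $\varphi<1/5$.

Now let $h\ge1$. At most one child has $2^{h-1}m/5$ or more bits of $S$ below it. So the induction hypothesis applies to two of the children, and these are $i$ and $i+1$ for some $i\in\mathbb Z_3$. Force child $i$ to be silent, and force child $i+1$ to back a proposal $\sigma\in P_{h-1}$ at volume $L_{h-1}=2L_h+1$. Then $i$ is active, whatever the state of the third child. If we choose $\sigma\in P_h$, the node backs $\sigma$ at volume $L_h$. If we choose the one proposal in $P_{h-1}\setminus P_h$, the node is silent. This completes the induction.

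At the root we can force either proposal $0$ or proposal $1$. So every set of fewer than $2^\ell m/5$ bits is disjoint from some $0$-certificate and from some $1$-certificate.
\end{proof}

Theorem~\ref{thm:H} follows from Lemmas~\ref{lem:R} and~\ref{lem:H}, since $2^\ell m\ge(8\sqrt3)^\ell$ and $\log_{12}(8\sqrt3)=1.0578\ldots$.

\section{Rational degree}
\label{sec:rdeg}

We convert any gap between degree and randomized query complexity into the same gap for nondeterministic degree. There are three steps: (1) make the degree robust to restrictions, (2) show that robust degree gives a property that is amplified by composition, and (3) compose the function with itself. In this section all polynomials are real.

\paragraph{First step: making the degree robust.}
Call an input $y$ of a function $F$ \emph{$d$-robust} if fixing any set of fewer than $d$ variables to their values in $y$ leaves a function of degree at least $d$.

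We use two known results. Huang's theorem \cite{Hua19}, together with $\bs=O(\R)$ \cite{Nis91}, gives $\deg(X)=O(\R(X)^2)$ for every total function $X$. Ben-David and Kothari \cite{BK26} give, for every $n$, a total function $u$ with $\R(u)=O(n\log n)$ and an input of $u$ whose certificates all have size $\Omega(n^2)$.

\begin{lemma}\label{lem:robust}
Robustness is almost free: for every total function $X$ of degree $d\ge2$, there is a total function $F$ with $\R(F)=\tO(\R(X))$ that has a $d$-robust $0$-input and a $d$-robust $1$-input.
\end{lemma}

\begin{proof}
Take $u$ as above with $n=O(\sqrt d)$ large enough that some input $w$ of $u$ has no certificate of size less than $d$. Let $q=\lceil\log d\rceil$. The input to $F$ consists of inputs $w_1,\dots,w_q$ to $u$, an input $z_j$ to $X$ for every address $j\in\B^q$, and one more bit $e$. Define
\[
F=e\oplus X(z_j),\qquad\text{where } j=(u(w_1),\dots,u(w_q)).
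\]
Computing the address and then one copy of $X$ gives $\R(F)=\tO(\sqrt d)+O(\R(X))=\tO(\R(X))$.

Consider any input with $w_1=\dots=w_q=w$, and fix fewer than $d$ of its bits. Since $2^q\ge d$, some $z_j$ is untouched. Each copy of $u$ can still take either value, so we can fix further bits to make the address equal to $j$. Thus the restricted function has $X$ or $1-X$ as a subfunction, and its degree is at least $d$. The two choices of $e$ give robust inputs of both values.
\end{proof}

\paragraph{Second step: a property amplified by composition.}
Call an input $x$ of a function $g$ \emph{$(a,b)$-rigid} if every polynomial $p$ with $p(x)\ne0$ has $\deg(p)\ge a$ or $\deg(pg)\ge b$.

Suppose that $p$ is nonzero at $x$ and vanishes wherever $g$ differs from $g(x)$. Then $pg$ is either $p$ or $0$, so rigidity gives $\deg(p)\ge\min\{a,b\}$. Hence if $g$ has $(a,b)$-rigid inputs of both values, then
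\begin{equation}\label{eq:ndeg}
\ndeg(g)\ge\min\{a,b\}\quad\text{and}\quad\ndeg(1-g)\ge\min\{a,b\}.
\end{equation}

\begin{lemma}\label{lem:rigid}
Composition amplifies rigidity: let $y\in\B^n$ be a $d$-robust input of $F$, and let $x=(x_1,\dots,x_n)$, where each $x_i$ is an $(a,b)$-rigid input of $g$ with $g(x_i)=y_i$. Then $x$ is a $(\min\{da,b\},\,db)$-rigid input of $G=F\circ g$.
\end{lemma}

\begin{proof}
We first restate the rigidity of $x_i$ in dual form. In the space of polynomials on block $i$, evaluation at $x_i$ vanishes on the intersection of the subspaces
\[
U=\{p:\deg(p)<a\}\quad\text{and}\quad W=\{p:\deg(pg)<b\}.
\]
It is therefore the sum of a linear functional that vanishes on $U$ and one that vanishes on $W$. The subspace $W$ is the kernel of the map that sends $p$ to $pg$ modulo polynomials of degree less than $b$. So the second functional has the form $p\mapsto\nu(pg)$, where $\nu$ is a functional that vanishes on polynomials of degree less than $b$. Define three functionals on block $i$:
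\[
\lambda_*(p)=p(x_i),\qquad \lambda_1(p)=\nu(pg),\qquad\lambda_0(p)=-\nu(p(1-g)).
\]
They have the following properties, the last because $g^2=g$.
\begin{enumerate}[label=(\roman*),nosep]
\item $\lambda_*-\lambda_1$ vanishes on polynomials of degree less than $a$.
\item $\lambda_1-\lambda_0=\nu$ vanishes on polynomials of degree less than $b$.
\item $\lambda_*(pg)=y_i\lambda_*(p)$, \ $\lambda_1(pg)=\lambda_1(p)$, \ and \ $\lambda_0(pg)=0$.
\end{enumerate}

\medskip

For a polynomial $p$ on all $n$ blocks and a string $z\in\{0,1,*\}^n$, let $p[z]$ be the number obtained by applying $\lambda_{z_i}$ to block $i$ for every $i$. Expanding $F$ as a multilinear polynomial and using (iii) gives
\begin{equation}\label{eq:product}
(pG)[z]=p[z]\cdot F(\bar z),
\end{equation}
where $\bar z$ is obtained from $z$ by replacing each entry $z_i=*$ with $y_i$.

We will also use the following fact. If the functional applied to block $i$ vanishes on polynomials of degree less than $e_i$, then the tensor product of these functionals vanishes on polynomials of degree less than $\sum_i e_i$. Indeed, each monomial of such a polynomial has degree less than $e_i$ in some block $i$.

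Now suppose that $p(x)\ne0$ and $\deg(p)<\min\{da,b\}$. We must show that $\deg(pG)\ge db$. Since $\deg(p)<b$, property (ii) shows that $p[z]$ does not change when an entry of $z$ is switched between $0$ and $1$. So we can write $p[z]=\psi(S)$, where $S=\{i:z_i=*\}$.

We have $\psi([n])=p(x)\ne0$. Let $S$ be an inclusion-minimal set with $\psi(S)\neq0$. Apply $\lambda_*-\lambda_1$ to the blocks in $S$ and $\lambda_1$ to the other blocks. On $p$, this gives
\[
\sum_{S'\subseteq S}(-1)^{|S\setminus S'|}\psi(S')=\psi(S)\ne0.
\]
By (i), $\deg(p)\ge a|S|$, and hence $|S|<d$.

Fix the variables of $F$ in $S$ to their values in $y$. Since $y$ is $d$-robust, the resulting polynomial has a monomial $\prod_{i\in T}z_i$ with $|T|\ge d$ and coefficient $\gamma\ne0$. Apply $\lambda_*$ to the blocks in $S$, $\lambda_1-\lambda_0$ to the blocks in $T$, and $\lambda_0$ to the remaining blocks. By \eqref{eq:product} and M\"obius inversion, the result on $pG$ is $\psi(S)\gamma\ne0$. By (ii), $\deg(pG)\ge b|T|\ge db$.
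\end{proof}

\paragraph{Third step: iterating.}
We can now prove Theorem~\ref{thm:rdeg}. Write $M(f)=\min\{\ndeg(f),\ndeg(1-f)\}$. Since $M\le\rdeg\le\deg$, it is enough to show that $\alpha(\deg)\le\alpha(M)$.

Let $X$ be any total function of degree $d\ge2$, and let $F$ be given by Lemma~\ref{lem:robust}. Let $G_0$ be the identity function on one bit, and let $G_{t+1}=F\circ G_t$. Both inputs of $G_0$ are $(1,1)$-rigid. By Lemma~\ref{lem:rigid} and induction, $G_t$ has $(d^{t-1},d^t)$-rigid inputs of both values for every $t\ge1$. So $M(G_t)\ge d^{t-1}$ by \eqref{eq:ndeg}.

Composing randomized algorithms, with error reduction for the inner one, gives
\[
\R(G_t)\le r^t,\qquad\text{where } r=O\big(\R(F)\log(2\R(F))\big)=\tO(\R(X)).
\]
If $M(f)=O(\R(f)^\alpha)$ for all total $f$, then $d^{t-1}=O(r^{\alpha t})$ for all $t$. Letting $t\to\infty$ gives
\[
\deg(X)=d\le r^\alpha=\tO(\R(X)^\alpha).
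\]
Since $X$ was arbitrary, $\alpha(\deg)\le\alpha$, as required. The NAND tree shows that $\alpha(\deg)>1.326$, which gives the last statement of the theorem. \qed

\subsection*{Related work}

The constructions build on several earlier ideas. On Boolean inputs, the round-table rule is the not-all-equal function, whose iterates were studied by Nisan and Szegedy \cite{NS94}. Recursing on nested thresholds, with some children required to be above one threshold and others below another along the edges of a tournament, appears in OpenAI's separation of sensitivity from block sensitivity \cite{Ope26}, which credits the tournament architecture to Meiburg. The saving from checking conditions in a random order is due to Snir \cite{Sni85} and to Saks and Wigderson \cite{SW86}. Finding a candidate by sampling and then verifying it exactly follows \cite{ABB17,BK26}. The use of tensor products of dual functionals in Lemma~\ref{lem:rigid} follows the block composition method of Shi and Zhu \cite{SZ09} and Sherstov \cite{She13}.

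\end{document}
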